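\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{{\cal C}}

\begin{document}
\title{\Large Duality of Correlation Lengths in Clock and Potts Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damgaard and Haagensen proposed that the beta function of a self-dual spin
system is covariant under duality, which amounts to a fixed ratio between the
correlation lengths at dual couplings. We prove this at all couplings for the
$Z_N$ Villain model on the square lattice, for every even $N\geq4$. The ratio
is $1/2$, and the correlation length diverges at the self-dual point. We then
show that covariance does not follow from duality alone. In the $q$-state Potts
model at low temperature it holds exactly for $q=3,4$ and fails for every
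$q\geq5$. The failure is due to a bound state of two domain walls, whose
binding energy we find to leading order.
\end{abstract}

Kramers-Wannier duality \cite{KW} is one of the few exact tools that remain
when a lattice model cannot be solved. It ties the free energy at a coupling
$K$ to the free energy at a dual coupling $t(K)$. Its bearing on spin
correlations is less direct, because the spin is dual to a non-local operator.
Damgaard and Haagensen \cite{DH} proposed that duality nevertheless governs the
renormalization group flow. For the beta function $\beta=-\xi/\xi'$ defined by
the correlation length $\xi$, they postulated the consistency condition
\beq
\beta(t(K))~=~\beta(K)\,t'(K)~. \label{consist}
\eeq
They inferred that $\xi$ is duality invariant, took the Ising model as their
test case, and suggested the Potts model as the next application. Upon
integration, Eq.~(\ref{consist}) says that $\xi(t(K))/\xi(K)$ is constant on
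either side of the self-dual point $K^*$. It does not fix the constant.

Several results bear on this proposal. In the Ising model, with truncated
correlations in the ordered phase, the exact solution gives the ratio $1/2$
\cite{MW}, and the same ratio holds in percolation \cite{CCGKS}. Borgs and
Chayes \cite{BC} showed that the ordered Potts model has two lengths
$\xi^{(1)}\geq\xi^{(2)}$, and that $\xi^{(2)}$ is half the length at the dual
coupling. The decay of the spin correlation is governed by $\xi^{(1)}$, however,
and they left open whether the two differ. Scattering theory predicts that they
do near $K^*$ when $3<q\leq4$ \cite{DC}, and simulations indicate the same at
the first order transition for large $q$ \cite{JK}. Closest to our first result
is the theorem of Lammers \cite{L}, which gives the ratio $1/2$ between an
integer-valued height function and the dual XY or Villain model with continuous
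spins. Those models are not self-dual, and the proof rests on conserved integer
currents, which a $Z_N$ model lacks.

Here we establish Eq.~(\ref{consist}) at all couplings in an infinite family of
self-dual spin models with no known solution. We also determine, for every $q$,
whether it holds in the Potts model at low temperature. This answers the
question of Borgs and Chayes in that regime.

Let the angles $\theta_x$ on the square lattice take values in $Z_N$, the
multiples of $2\pi/N$, and write $\sigma_x=e^{i\theta_x}=c_x+is_x$. Each bond
has a weight $w(\theta_x-\theta_y)$, with $w$ even and positive. The dual weight
$\tilde w(2\pi k/N)=\sum_\theta w(\theta)e^{ik\theta}$ is also taken to be
positive, and constant factors in weights are ignored. The two self-dual
families of interest are the Villain model \cite{EPS},
\beq
w(\theta)=\sum_{j\in\mathbb Z}e^{-K(\theta+2\pi j)^2/2}~,\qquad
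t(K)=\frac{N^2}{4\pi^2K}~,
\eeq
and the Potts model with $N=q$ states,
\beq
w(\theta)=e^{qK\delta_{\theta,0}}~,\qquad
y~\equiv~e^{-q\,t(K)}=\frac{e^{qK}-1}{e^{qK}+q-1}~.
\eeq
We denote by $\la\cdot\ra^f$ and $\la\cdot\ra^0$ the infinite-volume states with
free boundary conditions and with boundary angles fixed to $0$. For all weights
used below they exist and have the symmetries of the lattice, by Ginibre's
inequalities \cite{G}. With a semicolon for truncation, set
\[
\mu=\la c_0\ra^0~,\qquad G(x)=\la\sigma_0\bar\sigma_x\ra^f~,\qquad
\Gamma(x)=\la\sigma_0;\bar\sigma_x\ra^0~.
\]
Both states are reflection positive in the lattice lines and, since
$\tilde w>0$, in the lines halfway between them \cite{FILS}. Thus if $F$ is a
real function of finitely many spins in one column, and $F^{(n)}$ is its
translate by $ne_1$, then
\beq
\la FF^{(n)}\ra=\int_0^1\lambda^n\,d\rho_F(\lambda) \label{spec}
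\eeq
with a positive measure $\rho_F$ of mass $\la F^2\ra$. The mass $m$ and the
correlation length $\xi\in(0,\infty]$ are therefore well defined by
\beq
e^{-m}=\lim_{n\to\infty}G(ne_1)^{1/n}~,\qquad
e^{-1/\xi}=\lim_{n\to\infty}\Gamma(ne_1)^{1/n}~,
\eeq
and both limits are also suprema. The Schwarz inequality gives, with
$|x|=\max(|x_1|,|x_2|)$,
\beq
G(x)\leq G(|x|e_1)\leq e^{-m|x|}~,\qquad \Gamma(x)\leq e^{-|x|/\xi}~.
\label{off}
\eeq

Call $w$ a {\em chain weight} if it is a limit of end-to-end weights of chains
of bonds $e^{J\cos(\theta-\theta')}$, $J\geq0$, whose internal angles are summed
over $Z_N$ or integrated over the circle. The Villain weight arises from $n$
bonds with $J=nK$ and internal angles on the circle, as $n\to\infty$
\cite{AHPS}. The ordinary clock weight $e^{K\cos\theta}$ is a chain of length
one. Its dual arises from $n$ bonds with internal angles in $Z_N$ and
$e^{-J(1-\cos(2\pi/N))}=K/2n$, since the Fourier transform of that chain tends
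to $e^{K(\cos\theta-1)}$. Our results are the following.
\begin{itemize}
\item Let $N\geq4$ be even, and let $w$ and $\tilde w$ be chain weights. Then
\beq
m(w)\,m(\tilde w)=0~,\qquad \frac{1}{\xi(w)}=m(w)+2m(\tilde w)~. \label{main}
\eeq
\item For each integer $q\geq3$ there is a $K_0>0$ such that, in the Potts model
with $K<K_0$,
\beq
\frac{2}{\xi(K)}-\frac{1}{\xi(t(K))}~=~
\begin{cases}
0~, & q=3,4~,\\[1mm]
\dfrac{(q-4)^2}{q-2}\;y+O(y^2)~, & q\geq5~.
\end{cases} \label{potts}
\eeq
\end{itemize}

For the Villain model, Eq.~(\ref{main}) gives $m(K^*)=0$. By Ginibre's
inequalities $m$ is non-increasing in $K$, so it vanishes for all $K\geq K^*$,
and
\beq
\xi(t(K))=\tfrac12\,\xi(K)\qquad\mbox{for all }K\leq K^*~. \label{half}
\eeq
Eq.~(\ref{consist}) follows by differentiation wherever $\beta$ is defined. Both
sides of Eq.~(\ref{half}) may be infinite, as happens in the massless phase
present for large $N$ \cite{FS}. Moreover, $e^{-m}$ is a supremum of
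finite-volume quantities continuous in $K$, and it equals $1$ at $K^*$. Hence
$\xi\to\infty$ as $K\to K^*$ from either side. This excludes the second of the
two alternatives in \cite{DH}, a symmetric jump of $\beta$ between non-zero
values. For the ordinary clock model with even $N$, Eq.~(\ref{main}) says that
$1/\xi$ in the ordered phase is twice $m(\tilde w)$, the free energy per unit
length of a wall between neighboring phases.

In the Potts model we shall see that $1/\xi(K)\sim\ln(1/y)$ as $K\to0$. For
$q\geq5$, Eq.~(\ref{potts}) then shows that $\xi(t(K))/\xi(K)$ exceeds $1/2$ but
tends to $1/2$. Thus Eq.~(\ref{consist}) fails on every interval of the form
$(0,K_1)$. For $q=3,4$ it holds on $(0,K_0)$. Even there the tentative formula
$\xi\propto|K-t(K)|^{-\nu}$ of \cite{DH} is ruled out, since the behavior as
$K\to0$ would require $\nu=1$.

\bigskip

We begin the proof of Eq.~(\ref{main}) with the inequalities it needs. They are
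derived on an arbitrary finite graph whose bonds have been replaced by chains.
We allow a factor $\exp\sum h_xc_x$ on the original sites, with $h_x\geq0$, so
that $h_x\to\infty$ fixes $\theta_x=0$. The final inequalities involve only
original spins and constants depending on $N$. They therefore pass to chain
weights and to infinite volume.

Ginibre's inequalities \cite{G} state that $\la\cos\alpha\ra\geq0$ and
$\la\cos\alpha;\cos\alpha'\ra\geq0$ for any integer combinations
$\alpha,\alpha'$ of the angles. In particular, $\la\cos\alpha\ra$ increases with
every coupling and field. Next, for $\phi$ a multiple of $\pi/N$, put
\[
X_x=\cos(\theta_x-\phi)~,\qquad Y_x=\sin(\phi-\theta_x)~.
\]
Since $N$ is even, $X\to-X$ and $Y\to-Y$ are both symmetries of $Z_N$. Suppose
that $0\leq\phi\leq\pi/2$ or that the fields vanish. Then any products $X_A$ and
$Y_B$ of these variables obey
\beq
\la X_A;Y_B\ra\leq0~. \label{monroe}
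\eeq
This is the inequality of Monroe, Dunlop, and Kunz, Pfister and Vuillermot
\cite{M}. We recall its proof to show that it covers discrete spins. Take a
primed copy of the system, and use the variables $X+X'$, $X-X'$, $Y'+Y$ and
$Y'-Y$. Since $c=X\cos\phi+Y\sin\phi$, the doubled Boltzmann factor has an
expansion in these variables with non-negative coefficients. So does
$(X_A-X'_A)(Y'_B-Y_B)$, whose expectation is $-2\la X_A;Y_B\ra$. By the two
reflections and the exchange of copies, a monomial at one site averages to zero
unless its four exponents have the same parity. In that case it is pointwise
non-negative, because the product of the four variables is $(X^2-X'^2)^2$.

With $\phi=0$, Eq.~(\ref{monroe}) shows that $\la s_xs_y\ra$ decreases with
every field. With $\phi=\pi/N$, the symmetry $\theta\to-\theta$ gives
$\la X_x;Y_y\ra=\sin\phi\cos\phi\,(\la c_x;c_y\ra-\la s_xs_y\ra)$, and hence
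\beq
0\leq\la c_x;c_y\ra\leq\la s_xs_y\ra~. \label{long}
\eeq
In zero field $\la X_xX_y\ra=\la Y_xY_y\ra=G_{xy}/2$, where
$G_{xy}=\la\sigma_x\bar\sigma_y\ra$. Together these facts give
\beq
\la s_0s_x\ra^0~\leq~\Gamma(x)~\leq~2\la s_0s_x\ra^0~\leq~G(x)~.
\label{sandwich}
\eeq

Given all the $|X_x|$ and $|Y_x|$, the signs of $X$ and of $Y$ form two
independent Ising ferromagnets. We attach Fortuin-Kasteleyn clusters to each, as
in \cite{W}. In zero field, reversing $X$ on an $X$-cluster or $Y$ on a
$Y$-cluster preserves the measure. For $\phi=0$ the latter remains true with
fields. At an original site, any non-zero value of $|X|$ or $|Y|$ is at least
$\kappa=\sin(\pi/N)$. Two distinct original sites $x,u$ thus lie in the same
$Y$-cluster with probability at most $\kappa^{-2}\la Y_xY_u\ra$.

Let $F$ and $F'$ be functions, bounded by $1$, of the original spins in disjoint
sets $A$ and $A'$. If $F$ is odd under $Y\to-Y$, then $FF'$ averages to zero
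unless some $Y$-cluster meets both sets. Therefore
\beq
|\la FF'\ra|\leq\kappa^{-2}\sum_{x\in A,\,u\in A'}\la Y_xY_u\ra~. \label{one}
\eeq
If the fields vanish and $F$ is odd under each of the two reflections, an
$X$-cluster and a $Y$-cluster must both meet the two sets. The probability of
this is at most $\kappa^{-4}\sum\la X_xX_uY_{x'}Y_{u'}\ra$, summed over
$x,x'\in A$ and $u,u'\in A'$. By Eq.~(\ref{monroe}),
\beq
|\la FF'\ra|\leq\frac{1}{4\kappa^4}
\Big(\sum_{x\in A,\,u\in A'}G_{xu}\Big)^2~. \label{two}
\eeq
The square here is the origin of the factor $2$ in Eq.~(\ref{main}). Related
bounds for the XY model appear in \cite{EL}.

The first of four steps concerns the unmagnetized phase. We claim that
\beq
\mu=0~\Longrightarrow~1/\xi=m~,\qquad\qquad m>0~\Longrightarrow~\mu=0~.
\label{step1}
\eeq
If $\mu=0$, Ginibre's inequalities give $\Gamma\geq G$, and
Eq.~(\ref{sandwich}) gives the converse. For the second claim, apply a field $h$
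to the boundary sites $u$ of a free box $\Lambda$. By Eq.~(\ref{long}),
$\partial_h\la c_0\ra\leq\sum_u\la s_0s_u\ra$. Each term grows if we remove the
field from all sites other than $u$. In zero field, symmetry shows that the mean
of $\sigma_0$ given $\theta_u$ is $G_{0u}\sigma_u$. Hence
\[
\partial_h\la c_0\ra~\leq~\sum_uG(u)\,
\frac{\sum_\theta\sin^2\!\theta\;e^{h\cos\theta}}{\sum_\theta e^{h\cos\theta}}
~\leq~Ne^{-h(1-\cos(2\pi/N))}\sum_uG(u)~.
\]
Integration over $0<h<\infty$ gives $\mu\leq{\rm const}\cdot\sum_uG(u)$. If
$m>0$, this tends to zero as $\Lambda$ grows.

The remaining steps use duality, and a tilde will mark quantities in the model
with weight $\tilde w$. The dual of a free box has angles $\tilde\theta$ on the
faces, with the outer face fixed to $0$. For arbitrary functions $g_e$ on the
oriented bonds, Fourier transformation gives
\beq
\Big\la\prod_eg_e(\nabla_e\theta)\Big\ra^f=
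\Big\la\prod_e\frac{\widetilde{g_ew}}{\tilde w}
(\nabla_{e^*}\tilde\theta)\Big\ra^0~. \label{dict}
\eeq
Extended linearly, this is an invertible map between local functions of the bond
differences in the two models. It respects translations and products over
disjoint sets of bonds. It also takes functions odd under $\theta\to-\theta$ to
odd functions. Note that an odd function of the differences is odd under
{\em every} reflection of $Z_N$.

The second step is the implication
\beq
m>0~\Longrightarrow~\tilde\mu>0~. \label{step2}
\eeq
Let $p$ be the face centered at $(1/2,1/2)$. By Eq.~(\ref{dict}),
$\la\cos(N\tilde\theta_p/2)\ra^0=Z'/Z$. Here $Z$ is the partition function of
the free box, and $Z'$ has $w(\theta)$ replaced by $w(\theta+\pi)$ on the bonds
crossed by a path from $p$ to the outer face. Delete from both systems the $b_R$
bonds inside $[-R,R]^2$. The original ratio is at least
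$(\min w/\max w)^{b_R}$ times the new one.

In the chain model, the shift by $\pi$ reverses the sign of one coupling in each
chain crossed. By the Fortuin-Kasteleyn representation, the new ratio is the
probability that no $X$-cluster or $Y$-cluster contains a cycle with an odd
number of reversed bonds. Such a cycle winds around $p$, so it contains sites
$(j,0)$ and $(-k,0)$ with $j,k>R$. Deleting bonds only lowers $G$. The new ratio
is therefore at least $1-\kappa^{-2}\sum_{j,k>R}e^{-m(j+k)}$, which exceeds
$1/2$ for a suitable $R$. Thus $\la\cos(N\tilde\theta_p/2)\ra^0$ is bounded
below uniformly in the box.

Now regard the outer face as a single free spin $\tilde\theta_\infty$. By
rotation invariance, the quantity just bounded is
$\la\cos(N\tilde\theta_p/2)\cos(N\tilde\theta_\infty/2)\ra$. For $\phi=\pi/N$,
the function $\cos(N\theta/2)$ is odd under $Y\to-Y$. Eq.~(\ref{one}) then gives
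$\la\cos(N\tilde\theta_p/2)\ra^0\leq\la\tilde c_p\ra^0/2\kappa^2$, and
Eq.~(\ref{step2}) follows.

For the last two steps, assume that $\tilde\mu>0$. Fixing the spins outside
large disjoint boxes around $0$ and $x$ can only increase
$\la\cos(\tilde\theta_0-\tilde\theta_x)\ra^0$, so $\tilde\Gamma(x)\to0$ as
$|x|\to\infty$. The average $M_L$ of $\tilde\sigma$ over $L$ consecutive sites
of a column therefore converges to $\tilde\mu$ in mean square.

The third step is to show that $1/\tilde\xi\geq2m$. Consider
\[
S_L=\frac1L\sum_{k=1}^L\sin(\tilde\theta_0-\tilde\theta_{ke_2})~,
\]
which is an odd function of the bond differences. Eqs.~(\ref{dict}), (\ref{two})
and (\ref{off}) give $\la S_LS_L^{(n)}\ra^0\leq C_Le^{-2mn}$. The spectral
measure of $S_L$ is then supported in $[0,e^{-2m}]$. Since its mass is at most
$1$, we may take $C_L=1$. As $L\to\infty$, $S_L$ converges in mean square to
$\tilde\mu\tilde s_0$, so
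\[
\tilde\mu^2\,\la\tilde s_0\tilde s_{ne_1}\ra^0\leq e^{-2mn}~.
\]
By Eq.~(\ref{sandwich}), this is the required bound.

The fourth step is the reverse inequality. We first show that $G(Le_2)\to0$, by
a version of the familiar argument that order and disorder parameters cannot
both be non-zero (see \cite{Le}). By Eq.~(\ref{dict}), $G(Le_2)$ is the ratio of
dual partition functions with and without a shift by $2\pi/N$ on $L$ consecutive
horizontal bonds. Choose the box symmetric about the dual column in which these
bonds end, and let $\vartheta$ be the configuration of that column. Let
$\psi(\vartheta)$ be the partition function of either half, and $V(\vartheta)$
the weight of the vertical bonds in the column. The two partition functions are
\[
\sum_\vartheta\psi(U\vartheta)V(\vartheta)\psi(\vartheta)
\qquad\mbox{and}\qquad
\sum_\vartheta\psi(\vartheta)^2V(\vartheta)~,
\]
where $U$ rotates the $L$ spins concerned by $2\pi/N$. Only two factors of $V$
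change under $U$. If $P$ is the law of $\vartheta$, it follows that
\[
G(Le_2)\leq\frac{\max\tilde w}{\min\tilde w}
\sum_\vartheta\sqrt{P(\vartheta)P(U\vartheta)}~.
\]
The condition $|M_L-\tilde\mu|<\kappa\tilde\mu$ cannot hold for both $\vartheta$
and $U\vartheta$. By the Schwarz inequality, the sum is at most
$2P(|M_L-\tilde\mu|\geq\kappa\tilde\mu)^{1/2}$. This vanishes when first the box
and then $L$ become infinite.

Now fix $k\geq1$ and put $a=0$, $b=Le_2$, $a'=a+ke_1$, $b'=b+ke_1$. For
$F=\sin(\theta_a-\theta_b)$ we have
\begin{align*}
2FF^{(k)}={}&\cos(\theta_a-\theta_{a'})\cos(\theta_b-\theta_{b'})
+\sin(\theta_a-\theta_{a'})\sin(\theta_b-\theta_{b'})\\
&-\cos(\theta_a+\theta_{a'}-\theta_b-\theta_{b'})~.
\end{align*}
In the free state, the first term has expectation at least $G(ke_1)^2$, by
Ginibre. The second has expectation $O(G(Le_2)^2)$, by Eq.~(\ref{two}). The same
is true of the last term. Indeed, since $N\geq4$, that cosine is the average
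over $\phi$ of
$2\sin(\theta_a+\theta_{a'}-2\phi)\sin(\theta_b+\theta_{b'}-2\phi)$, and each
factor is odd under both reflections belonging to $\phi$. Consequently
\[
\liminf_{L\to\infty}\la FF^{(k)}\ra^f\geq\tfrac12\,G(ke_1)^2~.
\]
On the other hand, the dual of $F$ is odd. Eqs.~(\ref{dict}), (\ref{one}) with
$\phi=0$, (\ref{sandwich}) and (\ref{off}) give
$\la FF^{(n)}\ra^f\leq C_Le^{-n/\tilde\xi}$, and Eq.~(\ref{spec}) again allows
$C_L=1$. Thus $\frac12G(ke_1)^2\leq e^{-k/\tilde\xi}$ for all $k$, so that
$1/\tilde\xi\leq2m$. Together with the third step, this proves
\beq
\tilde\mu>0~\Longrightarrow~1/\tilde\xi=2m~. \label{step4}
\eeq

All these implications also hold with $w$ and $\tilde w$ exchanged. If $\mu=0$,
then $1/\xi=m$ by Eq.~(\ref{step1}), and $\tilde m=0$ by Eq.~(\ref{step2}). If
$\mu>0$, then $m=0$ by Eq.~(\ref{step1}), and $1/\xi=2\tilde m$ by
Eq.~(\ref{step4}). This completes the proof of Eq.~(\ref{main}).

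\bigskip

The Potts model is different, because two domain walls attract each other and
Eq.~(\ref{long}) fails. We study the competition between this attraction and the
entropic repulsion of the walls by cutting a convergent expansion into
irreducible pieces, in the spirit of Bricmont and Fr\"ohlich \cite{BF}. From now
on $y$ is small, and $c$ denotes constants depending only on $q$. The quantities
$G$ and $m$ refer to the coupling $K$, at which the Gibbs state is unique and
$m=1/\xi(K)$. The quantities $\Gamma$, $\mu$ and $\xi$ refer to $t(K)$.

The high-temperature expansion at $K$ and the low-temperature expansion at
$t(K)$ are both sums over conserved $Z_q$ flows, with a factor $y$ for each bond
carrying a non-zero flow. In the second expansion the flow is the jump of the
angle across the bond. A flow with connected support is a polymer, and two
polymers overlap if they share a site. The logarithm of the partition function
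is a convergent sum of terms $\varphi(\C)y^{|\C|}$ \cite{KP}. Here $\C$ is a
cluster, that is, a collection of polymers (repetitions allowed) with a
connected overlap graph, and $|\C|$ counts its bonds with multiplicity. The
coefficient $\varphi$ is the sum of $(-1)^{\#{\rm edges}}$ over the connected
spanning subgraphs of the overlap graph, divided by the factorials of the
multiplicities.

We use two standard properties of $\varphi$. First, it factorizes when the
overlap graph is split at a cut vertex. Second, the tree-graph bound shows that
the sum of $|\varphi|$ over clusters with $k$ bonds attached to one or two given
sites is at most $c^k$. This also holds when some polymers have open ends.

Each polymer determines a configuration of angles vanishing at infinity. Let
$h_\C$ be the sum of these over a cluster. Since $\sigma_x$ is multiplicative
over polymers,
\beq
\Psi_n\equiv\sum_{x_1=n}\ln\Big(1+\frac{\Gamma(x)}{\mu^2}\Big)
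=\sum_\C\varphi(\C)y^{|\C|}\big(e^{ih_\C(0)}-1\big)
\sum_{x_1=n}\big(e^{-ih_\C(x)}-1\big)~.
\eeq
We have $\Gamma\geq0$ \cite{BC}, and Eq.~(\ref{off}) gives
$\Psi_n^{1/n}\to e^{-1/\xi}$. By Pringsheim's theorem, $e^{-1/\xi}$ is the
largest positive singularity of $\hat\Psi(\lambda)=\sum_n\Psi_n\lambda^{-n}$.

Each of the spin columns $0,\ldots,n$ is crossed by at least two bonds of a
contributing cluster. Call a column a {\em cut} if it is crossed by exactly two.
These two belong to one polymer. In that column, $h_\C$ equals some $a\neq0$ on
an interval $I$ and vanishes elsewhere. By conservation of the flow, the two
strands are joined on both sides of the cut. Their polymer is the only link
between the left and right parts of the overlap graph. A cluster with cuts
therefore splits uniquely, with multiplicative weights, into two end pieces and
a sequence of {\em slabs} running from one cut to the next. In computing
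$\varphi$ for a slab, the two incoming strands are treated as joined, and so are
the two outgoing strands.

Give a slab of length $d$ the extra factor $\lambda^{-d}$. Sum over all slabs
from $(I,a)$ to $(J,a')$, and over the position of $J$. The result is a matrix
$B(\lambda)$ with indices $(\ell,a)$, where $\ell=|I|\geq1$. It is symmetric by
left-right reflection. For large $\lambda$,
\beq
\hat\Psi(\lambda)=A(\lambda)+
\big(v_-(\lambda),[1-B(\lambda)]^{-1}v_+(\lambda)\big)~, \label{renew}
\eeq
where $v_\pm$ are the sums over end pieces and $A$ collects the clusters without
cuts.

A slab has $2d+r$ bonds, counting the outgoing pair, so it carries the factor
$\tau^dy^r$ with $\tau=y^2/\lambda$. Its interior columns are crossed at least
three times. Hence $r$ is at least $d-1$ plus the number of vertical bonds.
Every row of the symmetric difference $I\triangle J$ contains a vertical bond.
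If $d\geq2$, there is also a vertical bond next to each end, because the number
of crossings changes there, and so $r\geq3$. For $|\tau|<2$, the terms with a
given $r$ sum in absolute value to at most $c|\tau|(cy)^r$.

The same counting applies to $A$ and $v_\pm$, so $A$, $B$ and $v_\pm$ are all
analytic for $|\tau|<2$. An end piece needs at least $\ell$ vertical bonds to
close. The vectors $v_\pm$ are therefore square summable. Up to a relative error
$O(y)$ in norm, they are proportional to $\delta_{\ell,1}(e^{\mp ia}-1)$.

The number of flows with a given support depends on $a$ and $a'$ only through
whether they are equal. Thus $B$ splits into a singlet block, acting on
functions independent of $a$, and $q-2$ identical blocks acting on functions
whose sum over $a$ vanishes.

Slabs with $d=1$ are easily listed. Let $o=|I\cap J|$. One possibility is that a
single polymer passes through, with weight $\tau y^{|I\triangle J|}$ and a
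further factor $y^o$ if $a\neq a'$. The other is that one polymer ends and an
overlapping one begins, with weight $-\tau y^{|I|+|J|}$. These cancel if $I$ and
$J$ are adjacent, and neither occurs if they are further apart. In each block we
obtain $B=\tau(Q+R)$, with
\beq
Q_{\ell\ell'}=\sum_{|J|=\ell'}y^{|I\triangle J|}(1-y^o)(1+zy^o)~,\qquad
|R_{\ell\ell'}|\leq(cy)^{\max(3,|\ell-\ell'|)}~. \label{Q}
\eeq
Here $z=q-1$ in the singlet block and $z=0$ in the others.

The same decomposition applies to $G$, which is a sum over clusters containing
one open polymer from $0$ to $x$. A cut is now a line crossed exactly once. The
slabs with $d=1$ are vertical segments, and the others again have at least three
extra bonds. For $|\lambda|>y/2$, the slabs therefore sum to
\[
k(\lambda)=\frac y\lambda\Big[\frac{1+y}{1-y}+O(y^3)\Big]~.
\]
The end pieces give analytic, non-vanishing factors. Hence $e^{-m}$ is the root
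of $k(\lambda)=1$ in this region, which is unique by Rouch\'e's theorem, and
\beq
e^{-m}=y\,[1+2y+O(y^2)]~. \label{mass}
\eeq
Write $1/(1-k)=\sum_ng_n\lambda^{-n}$, so that $g_n=O(e^{-mn})$ is the total
weight of sequences of single-strand slabs of length $n$. Let $b(\lambda)$ be
the sum, with the factor $\lambda^{-d}$, over pairs of independent sequences of
equal length $d\geq1$ with no common interior cut. It converges for $|\tau|<2$
by the same counting as before. Splitting an arbitrary pair at its common cuts
gives $1/(1-b)=\sum_ng_n^2\lambda^{-n}$. It follows that
\beq
1-b(\lambda)>0\qquad\mbox{for }\lambda>e^{-2m}~. \label{free}
\eeq
This locates the threshold of two free walls exactly, to all orders in $y$.

We now compare $b$ with the row sums of $B$. A slab with fewer than $\ell$
vertical bonds cannot link its two incoming strands. It then consists of two
disjoint sequences of single-strand slabs, it has $a'=a$, and its weight
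factorizes. Conversely, two such sequences that start a distance $\ell$ apart
cannot meet unless they contain $\ell$ vertical bonds between them. In each
block, therefore,
\[
b-\sum_{\ell'}B_{\ell\ell'}=\tau U_\ell~,\qquad |U_\ell|\leq(cy)^\ell~,
\]
and only $d=1$ contributes to $U_\ell$ below order $y^3$. The $d=1$ part of $b$
is $\tau(1+y)^2/(1-y)^2$. By Eq.~(\ref{Q}), the first two row sums of $Q$ are
\[
\frac{1+zy}{1-y}\qquad\mbox{and}\qquad
\frac{(1+y)(1+zy^2)}{1-y}+2y(1+zy)~.
\]
This gives $U_1=(3-z)y+(7-z)y^2+O(y^3)$ and $U_2=(6-3z)y^2+O(y^3)$, and hence
\beq
\sum_\ell U_\ell=(3-z)\,y+(13-4z)\,y^2+O(y^3)~. \label{U}
\eeq
For $z\leq3$ and small $y$, this sum is at least $y^2/2$. The case $q=4$ is
marginal at first order and is decided by the second.

Consider a block with $z\leq3$, and let $\lambda>e^{-2m}$. For real square
summable $\psi$, the symmetry of $B$ gives
\[
\big(\psi,(1-B)\psi\big)=(1-b)\|\psi\|^2+\tau\Big[\,
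\frac12\sum_{\ell,\ell'}(Q+R)_{\ell\ell'}(\psi_\ell-\psi_{\ell'})^2
+\sum_\ell U_\ell\psi_\ell^2\Big]~.
\]
Put $D=\sum_\ell(\psi_{\ell+1}-\psi_\ell)^2$. The entries of $Q$ are
non-negative, and $Q_{\ell,\ell+1}=2y+O(y^2)$. By Eq.~(\ref{Q}) and the Schwarz
inequality, $R$ contributes $O(y^3)D$. The first term in the bracket is thus at
least $(2y-cy^2)D$. Since
$|\psi_\ell^2-\psi_1^2|\leq2|\psi_1|\sqrt{\ell D}+\ell D$, the second term is at
least
\[
\tfrac12y^2\psi_1^2-cy^2\big(|\psi_1|\sqrt D+D\big)~.
\]
Finally, $cy^2|\psi_1|\sqrt D\leq yD+c^2y^3\psi_1^2/4$. The bracket is therefore
non-negative for small $y$, and Eq.~(\ref{free}) shows that $1-B$ is invertible
in this block.

For $q=3,4$ this covers every block. By Eq.~(\ref{renew}), $\hat\Psi$ has no
singularity above $e^{-2m}$, so $1/\xi\geq2m$. The opposite inequality is the
theorem of Borgs and Chayes \cite{BC} that $\xi=\xi^{(1)}\geq\xi^{(2)}=1/(2m)$.
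This proves the first line of Eq.~(\ref{potts}).

For $q\geq5$, only the singlet block can produce a singularity above $e^{-2m}$.
There $B=\tau[1+yH+O(y^2)]$ in operator norm, where the only non-zero entries of
$H$ are
\[
H_{11}=q-2~,\qquad H_{\ell,\ell+1}=H_{\ell+1,\ell}=2~.
\]
A two-kink problem of this kind also arises in first order perturbation theory
for the quantum Potts chain \cite{RZ}. The spectrum of $H$ consists of $[-4,4]$
and the simple eigenvalue $E=q-2+4/(q-2)$, with eigenvector $(2/(q-2))^\ell$.
For real $\lambda>y^2$, the top eigenvalue of $B$ is therefore simple and equal
to $\tau[1+Ey+O(y^2)]$. Its normalized eigenvector is within $O(y)$ of that of
$H$, and so has a first component bounded away from zero. Since
$\sum_{a\neq0}(e^{\mp ia}-1)=-q$, its overlaps with $v_\pm$ do not vanish. Hence
$\hat\Psi$ diverges at the largest $\lambda$ for which this eigenvalue equals
$1$, and
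\[
e^{-1/\xi}=y^2\,[1+Ey+O(y^2)]~.
\]
Comparison with Eq.~(\ref{mass}) gives $2m-1/\xi=(E-4)y+O(y^2)$. Since
$E-4=(q-4)^2/(q-2)$, this is the second line of Eq.~(\ref{potts}). In the
notation of \cite{BC}, we have shown that at low temperature
$\xi^{(1)}>\xi^{(2)}$ if and only if $q\geq5$.

\bigskip

The consistency condition is thus a statement about the forces between domain
walls, and duality alone does not decide it. Some cases remain open. Our proof
of Eq.~(\ref{main}) needs two perpendicular reflections of the spin, so it says
nothing about odd $N$. Eq.~(\ref{potts}) is proved only below a coupling $K_0$
that we have not estimated. For $q=3$, scattering theory gives the ratio $1/2$
near $K^*$ as well \cite{DC}. It is natural to conjecture that Eq.~(\ref{half})
holds at all couplings in that model, but we have no proof.

For $q=4$, the predicted ratio near $K^*$ is $1/\sqrt3$ \cite{DC}, whereas we
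have found exactly $1/2$ on an interval of low temperatures. The mass $m(K)$ is
analytic throughout the disordered phase \cite{DG}. If the prediction is
correct, the correlation length of the four-state Potts model must therefore be
non-analytic somewhere inside the ordered phase, where two walls begin to bind.
Locating that point would be of considerable interest.

\end{document}
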